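\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IG}{\mathbb G}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}

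\begin{document}

\title{Real loci of derived equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A derived equivalence between smooth projective real varieties with trivial canonical bundle maps the fundamental class of one real locus to that of the other, up to sign. For arbitrary smooth projective varieties over $\IR$ or $\IC$, it preserves the volumes defined by pluricanonical forms.
\end{abstract}
\maketitle

\section{Introduction}

Smooth projective varieties $X$ and $Y$ over a field $k$ are Fourier--Mukai partners if there is a $k$-linear exact equivalence $\Phi\colon\Db(X)\to\Db(Y)$. By Orlov's theorem \cite{Or1}, $\Phi$ has a kernel on $X\times Y$. It induces isomorphisms $H^0(X,\omega_X^m)\simeq H^0(Y,\omega_Y^m)$ for all $m\in\IZ$. For $k\subset\IC$ it also induces an isomorphism $\Phi^H$ between the rational cohomology of $X(\IC)$ and that of $Y(\IC)$, which in general respects neither the grading nor integral classes (see \cite{Or2}, \cite{Huy}).

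Sosna \cite{So} compared derived equivalence with conjugation by automorphisms of $\IC$. He found a K3 surface that is derived equivalent, but not isomorphic, to one of its conjugates. So the derived category forgets part of the Galois action, and one would like to know which part it remembers. The first thing to ask about is the set of fixed points, that is, the rational points. Over $\IQ$ not even their existence is a derived invariant \cite{AAFH}.

Over a local field $k$ there is a precise quantitative question. A pluricanonical form $s\in H^0(X,\omega_X^m)$ defines a measure $|s|^{1/m}$ on $X(k)$. Is its total mass a derived invariant? Suppose that $k$ is $p$-adic with residue field $\IF_q$, and that $X$ has dimension $n$, trivial canonical bundle and good reduction. The mass of a generating form is then $q^{-n}|X(\IF_q)|$. In this case the question is thus a numerical form of Orlov's conjecture that Fourier--Mukai partners have isomorphic motives \cite{Or3}. Equality of volumes is known for birational Calabi--Yau varieties, by change of variables \cite{Ba}. It is also known for dual abelian varieties, where it underlies \cite{GWZ}. Over $\IR$, Hassett and Tschinkel \cite{HT} deduced from the classification of real K3 surfaces that derived equivalent ones have diffeomorphic real loci.

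We answer the question over the archimedean local fields, in every dimension. If $X$ is a real variety of dimension $n$ with trivial canonical bundle, a real volume form orients $X(\IR)$. This gives a class $[X(\IR)]\in H^n(X(\IC),\IQ)$, well defined up to one global sign.

\medskip

\noindent{\bf Theorem.} {\it Let $X$ and $Y$ be smooth, projective, geometrically connected varieties over $\IR$, and let $\Phi\colon\Db(X)\to\Db(Y)$ be an $\IR$-linear exact equivalence.

{\rm (a)} If $\omega_X$ is trivial, then
\[\Phi^H[X(\IR)]=\pm[Y(\IR)].\]

{\rm (b)} Let $\omega_X$ be arbitrary, let $m\neq0$, and let $0\neq s\in H^0(X,\omega_X^m)$ correspond to $t\in H^0(Y,\omega_Y^m)$. If $m<0$, assume that $|s|^{2/m}$ is integrable on $X(\IC)$. Then
\[\int_{X(\IR)}|s|^{1/m}=\int_{Y(\IR)}|t|^{1/m}.\]}

\medskip

\noindent
The identity in (a) has no correction terms: all components of $\Phi^H[X(\IR)]$ outside the middle degree vanish. The complex version of (b) follows by Weil restriction. One geometric consequence is that derived equivalent real Calabi--Yau manifolds, with conjugation invariant Ricci-flat K\"ahler metrics of volume one, have real loci of the same volume.

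The proof computes one index in two ways. Let $P$ be the kernel of $\Phi$. For $y\in Y(\IC)$, Serre duality and complex conjugation put a Hermitian form on $\Ext^*(P_{\bar y},P_y)$. As $y$ varies, the signatures of these forms define a class in the K-theory of $Y(\IC)$. The Ext groups vanish unless $y=\bar y$, so this class is concentrated on $Y(\IR)$. It is also the equivariant index of a family of Dirac operators on $X(\IC)$, so the fixed point formula expresses it as an integral over $X(\IR)$. The two answers are the images of the two sides of (a) under the Adams operation $\psi^2$, up to a common Todd factor.

Several ingredients come from elsewhere. Statement (a) is suggested by string theory, where $X(\IR)$ is an orientifold plane whose charge should not depend on K\"ahler moduli; see \cite{BHHW}, and \cite{MSS} for the characteristic classes involved. The passage from forms on a real variety to equivariant topological K-theory is developed in \cite{KSW}. Signatures of Hermitian forms are used as derived invariants by Abuaf \cite{Ab}. The description of $\psi^2$ as the trace of a transposition is Atiyah's \cite{At}.

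Section 2 states a version of (a) for open varieties. Section 3 constructs the family of operators and its involution, and Section 4 computes the index. In Section 5 we apply the open version to cyclic covers and obtain (b). The appendix contains the analysis needed on open varieties. We prove nothing over non-archimedean fields; see Remark \ref{padic}.

\section{Real varieties and families of point objects}

In this section $U$ and $V$ are smooth quasi-projective varieties over $\IR$ of pure dimension $n$, not necessarily connected. We write $p,q$ for the projections from $U\times V$ and $\sigma\colon x\mapsto\bar x$ for complex conjugation. Cohomology and Ext groups always refer to the complex varieties. A \emph{volume form} is a nowhere vanishing algebraic $n$-form defined over $\IR$. In Sections 2--4 the symbol $\pm$ stands for a sign that depends only on $n$.

The real locus $U(\IR)$ is a closed submanifold of $U(\IC)$. If $T$ is its tangent bundle, its normal bundle is $iT\simeq T$. Since $\td(T\otimes\IC)=\Ah(T)^2$, we have
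\begin{equation}\label{todd}
\sqrt{\td_U}\,|_{U(\IR)}=\Ah(T).
\end{equation}
An orientation of $U(\IR)$ gives a Poincar\'e dual class $[U(\IR)]\in H^n(U,\IQ)$.

Let $P$ be a bounded complex of vector bundles on $U\times V$, defined over $\IR$, whose support $Z$ is proper over $V$. Its Mukai vector $v(P)=\ch(P)\sqrt{\td_{U\times V}}$ is a class with support in $Z$. It therefore defines a map
\[\Phi_P^H\colon H^*(U,\IQ)\to H^*(V,\IQ),\qquad \gamma\mapsto q_*(v(P)\cdot p^*\gamma).\]
For $y\in V(\IC)$ let $P_y$ be the restriction of $P$ to $U_\IC\times\{y\}$, and let $\kappa\colon T_yV\to\Ext^1(P_y,P_y)$ be the Kodaira--Spencer map. We call $P$ a \emph{family of point objects over $V$} if
\begin{itemize}
\item[(i)] $\Ext^*(P_{y'},P_y)=0$ for $y'\neq y$, and
\item[(ii)] $\kappa$ extends to an isomorphism of algebras $\bigwedge^*T_yV\simeq\Ext^*(P_y,P_y)$ for all $y$.
\end{itemize}
The kernel of an equivalence between smooth projective varieties gives an equivalence in both directions. It is therefore a family of point objects over either factor.

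Given such a family and a volume form $\Omega$ on $U$, define an $n$-form $\eta$ on $V$ by
\begin{equation}\label{eta}
\eta(\xi_1,\dots,\xi_n)=\frac1{(2\pi i)^n}\int_{U(\IC)}\Omega\wedge\str\big(\kappa(\xi_1)\cdots\kappa(\xi_n)\big),\qquad \xi_j\in T_yV.
\end{equation}
Here the supertrace lies in $H^n_c(U(\IC),\ko)$. The right-hand side is the trace of Serre duality, which is algebraic and defined over $\IR$. It is non-zero on $\Ext^n(P_y,P_y)$, so $\eta$ is a volume form.

\begin{thm}\label{open}
Let $P$ be a family of point objects over $V$. Orient $U(\IR)$ by $\Omega$ and $V(\IR)$ by $\eta$. Then
\[\Phi_P^H[U(\IR)]=\pm[V(\IR)].\]
\end{thm}

Part (a) of the main theorem is the case $U=X$, $V=Y$.

To prove Theorem \ref{open} we may multiply $U$ and $V$ by $\IG_m$, with the form $dz/z$, and replace $P$ by $P\boxtimes\ko_\Delta$. Indeed, $dz/z$ orients both real rays outwards, so $[\IG_m(\IR)]\neq0$, and the K\"unneth formula lets us cancel this class. \emph{In Sections 3 and 4 we therefore assume that $n=2k$ is even and positive.}

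\section{An involution commuting with the Dolbeault operator}

Choose a compact $\sigma$-stable domain $B\subset V(\IC)$ with smooth boundary whose inclusion is a homotopy equivalence. It suffices to prove Theorem \ref{open} after restriction to $B$. Choose a relatively compact $\sigma$-stable open set $M\subset U(\IC)$ with smooth boundary that contains the supports of all $P_y$, $y\in B$.

Fix $\sigma$-invariant Hermitian metrics on the terms of $P$, and a $\sigma$-invariant Hermitian metric $g_0$ on $U(\IC)$. Give $M$ the complete metric $g=\rho^{-2}g_0$, where $\rho>0$ is an invariant defining function for $\partial M$. In the projective case one can simply take $B=V(\IC)$, $M=U(\IC)$ and $\rho=1$.

For $y\in B$ consider the complex of holomorphic bundles $\kh_y=\mathcal Hom(P_{\bar y},P_y)$, with differential $d$. It depends smoothly on $y$. Let $A_y$ be the space of compactly supported smooth sections of $\Lambda^{0,*}\otimes\kh_y$ on $M$, graded by total degree, with differential $\delta=\dbar+d$. We use the scalar product
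\[\langle a,b\rangle=\int_M\langle a(x),b(x)\rangle\,\mu,\qquad \mu=(2\pi)^{-n}\,|\Omega\wedge e|,\]
where $e$ is any local $(0,n)$-form of length one. It is antilinear in the first variable. The density $\mu$ is chosen so that the bilinear pairing
\[(a,b)=\frac1{(2\pi i)^n}\int_M\Omega\wedge\str(ab),\qquad a\in A_{\bar y},\ b\in A_y,\]
identifies, at each point, one fibre isometrically with the dual of the other.

The real structure of $P$ consists of antilinear isometries $P_{(x,y)}\to P_{(\bar x,\bar y)}$. Together with the map $\alpha\mapsto\sigma^*\bar\alpha$ on $(0,*)$-forms, they give an antilinear isometry $C\colon A_y\to A_{\bar y}$. It commutes with $\delta$, is compatible with composition, and satisfies $C^2=1$. We have
\begin{equation}\label{rules}
\begin{gathered}
(a,b)=(-1)^{|a||b|}(b,a),\qquad(\delta a,b)=-(-1)^{|a|}(a,\delta b),\\
(Ca,Cb)=\overline{(a,b)}.
\end{gathered}
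\end{equation}
These follow from the symmetry of the supertrace, from Stokes' theorem, and from $\sigma^*\overline\Omega=\Omega$.

Let $\epsilon(a)\in\{0,1\}$ be the parity of $|a|$, and put
\[h(a,b)=i^{\epsilon(a)}(Ca,b),\qquad a,b\in A_y.\]
As $n$ is even, $h$ only pairs elements of equal parity. By \eqref{rules} it is Hermitian. Define $J$ by $h(a,b)=\langle a,Jb\rangle$, and set
\[D_y=\lambda\delta+\bar\lambda\delta^*,\qquad \lambda=e^{-\pi i/4}.\]

\begin{lem}\label{J}
The operator $J$ is an even unitary involution, given by a bundle map covering $\sigma$, and it commutes with $D_y$. Moreover $J=J_1\otimes J_2$, where $J_1$ and $J_2$ are such involutions of $\Lambda^{0,*}$ and of $\kh_y$. The first preserves the symbol of $\lambda\dbar+\bar\lambda\dbar^*$. The second commutes with $w=\lambda d+\bar\lambda d^*$.
\end{lem}

\begin{proof}
By the choice of $\mu$, the operator $J$ is a unitary bundle map covering $\sigma$. It is self-adjoint because $h$ is Hermitian, so $J^2=1$. It sends degree $j$ to degree $n-j$, so it is even.

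For both parities of $a$, the second rule in \eqref{rules} gives $h(\delta a,b)=-i\,h(a,\delta b)$. Hence
\begin{equation}\label{Jdelta}
J\delta J=i\delta^*,\qquad J\delta^*J=-i\delta.
\end{equation}
Since $i\lambda=\bar\lambda$, it follows that $JD_yJ=D_y$.

Define forms $h_1$ on $\Lambda^{0,*}$ and $h_2$ on $\kh_y$ by the same recipe as $h$, using the wedge product and the supertrace respectively. We have
\[i^{\epsilon(\alpha\otimes f)}=(-1)^{|\alpha||f|}\,i^{\epsilon(\alpha)}i^{\epsilon(f)},\]
and the sign here cancels the Koszul sign in the product. So $h=h_1\otimes h_2$ and $J=J_1\otimes J_2$. The computation \eqref{Jdelta}, applied to each factor, gives the last two assertions.
\end{proof}

Let $G=\IZ/2$ act on $M$ by $\sigma$ and \emph{trivially} on $B$. By the lemma, $(\Lambda^{0,*},J_1)$ is an equivariant spin$^c$ structure on $M$. The triple $(\kh,w,J_2)$ defines a class $[\kh]$ in the compactly supported equivariant K-theory of $M\times B$.

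\begin{prop}\label{analysis}
The operators $D_y$ are essentially self-adjoint and form a continuous family of odd Fredholm operators, with
\[\ker D_y\simeq\Ext^*(P_{\bar y},P_y).\]
The index of this family in $K_G(B)$ is the push-forward of $[\kh]$ along $M\times B\to B$.
\end{prop}

For compact $M$ this is Hodge theory together with the index theorem for families \cite{AS}. The general case is treated in the appendix. We define
\[\sg=\ind(D|_{J=1})-\ind(D|_{J=-1})\in K(B).\]

\section{The class of the real locus}

Let $\Delta=\Delta^+\oplus\Delta^-$ be the spin representation in dimension $n=2k$. For an oriented real bundle $T$ of rank $n$ with formal roots $x_1,\dots,x_k$, we have
\[\Ah(T)=\prod_j\frac{x_j/2}{\sinh(x_j/2)},\qquad\ch\Delta(T)=\prod_j2\cosh(x_j/2).\]
Let $\psi$ be multiplication by $2^j$ on $H^{2j}$, so that $\ch\circ\,\psi^2=\psi\circ\ch$. The duplication formula for $\sinh$ gives
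\begin{equation}\label{dup}
\Ah(T)/\ch\Delta(T)=2^{-k}\,\psi\Ah(T).
\end{equation}

We first compute $\sg$ on the real locus of $U$.

\begin{prop}\label{left}
$\ch(\sg)=\pm\,\psi\big(\td_V^{-1/2}\cdot\Phi_P^H[U(\IR)]\big)$ on $B$.
\end{prop}

\begin{proof}
We apply the localisation theorem \cite{ASe} to the push-forward in Proposition \ref{analysis}. The fixed locus is $F\times B$ with $F=M\cap U(\IR)$. We have to describe $J_1$ and $J_2$ there.

Let $T$ and $N=iT$ be the tangent and normal bundles of $F$. Along $F$ the bundle $\Lambda^{0,*}$ is associated with the oriented orthonormal frames of $T$ and the representation $\Delta\otimes\Delta$ of $SO(n)$. Its fibres are irreducible Clifford modules for $T\oplus N$. The involution $J_1$ commutes with Clifford multiplication by $T$ and anticommutes with that by $N$. So, up to sign, it is the chirality operator of $N$. At a point of $F$ the form $\Omega$ is a positive multiple of the Riemannian volume form of $T$, and $\mu$ is rescaled by the same factor. Thus $J_1$ depends only on the oriented Euclidean space $T$. The sign therefore depends only on $n$; in particular it is the same on all components of $F$.

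Next let $(x,y)\in F\times B$ and $E=P_{(x,y)}$. The real structure identifies $P_{(x,\bar y)}$ with $\overline E$. Identify $E\otimes E$ with the fibre $\Hom(\overline E,E)$ of $\kh$ by
\[e\otimes e'\mapsto i^{\epsilon(e')}\,e\,\langle\overline{e'},\,\cdot\,\rangle .\]
From $h_2(f,f')=i^{\epsilon(f)}\str(\bar ff')$ one finds, for each of the four pairs of parities,
\[J_2(e\otimes e')=(-1)^{|e||e'|}\,e'\otimes e.\]
The differential of $\kh$ is the sum of composition with $d$ on the left and on the right, and accordingly $w=w_L+w_R$. Here $w_L=w_E\otimes1$ with $w_E=\lambda d_E+\bar\lambda d_E^*$. Adjunction for the supertrace exchanges left and right, so $w_R=J_2w_LJ_2$. Hence $[\kh]$ restricts on $F\times B$ to the graded tensor square of $(P,w_P)$, with $G$ acting by transposition. By \cite{At}, the trace of the transposition on this class is $\psi^2[P]$, in K-theory with supports.

The fixed point formula for an involution acting on a Dirac operator \cite{AS} now reads
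\[\ch(\sg)=\pm\int_F\psi\ch(P)\cdot\frac{\Ah(T)}{\ch\Delta(N)}.\]
By \eqref{dup} the integrand is $2^{-k}\psi(\ch(P)\Ah(T))$. Integration over $F$ lowers degrees by $2k$, so $\int_F\circ\,\psi=2^k\,\psi\circ\int_F$. Therefore
\[\ch(\sg)=\pm\,\psi\int_F\ch(P)\Ah(T),\]
and \eqref{todd} finishes the proof.
\end{proof}

Now we compute $\sg$ on the real locus of $V$. This is where conditions (i) and (ii) are used.

\begin{prop}\label{right}
$\ch(\sg)=\pm\,\psi\big(\td_V^{-1/2}\cdot[V(\IR)]\big)$ on $B$.
\end{prop}

\begin{proof}
By (i) and Proposition \ref{analysis}, $D_y$ is invertible unless $y$ is real. So the equivariant index is supported on $V(\IR)$. Let $T$ now denote the tangent bundle of $V(\IR)$. By (ii), the kernels of $D_y$ along $V(\IR)$ form the bundle $\Lambda=\bigwedge^*T\otimes\IC$. As $\kappa$ is real, $C$ acts on $\Lambda$ by complex conjugation. By \eqref{eta}, the form $h$ on $\Lambda$ is
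\begin{equation}\label{hLambda}
h(\alpha,\beta)=i^{\epsilon(\alpha)}\,\eta(\bar\alpha\wedge\beta).
\end{equation}

Move $y$ in a normal direction $i\xi$, with $\xi\in T_y$. Then $\bar y$ moves in the direction $-i\xi$. Trivialise the Hermitian bundles underlying $P_y$ along this path, and use the conjugate trivialisation for $P_{\bar y}$, so that $J$ is constant. The derivative of $\delta$ acts on cohomology by
\[\alpha\mapsto\pm\big(\kappa(i\xi)\,\alpha-(-1)^{|\alpha|}\alpha\,\kappa(-i\xi)\big)=\pm2i\,\xi\wedge\alpha=:a_\xi(\alpha).\]
So the derivative of $D_y$, compressed to the kernel, is $L_\xi=\lambda a_\xi+\bar\lambda a_\xi^*$. It is invertible for $\xi\neq0$, because exterior multiplication by $\xi$ is exact.

On a thin tubular neighbourhood of $V(\IR)$, the eigenspaces of $D_y$ for small eigenvalues form a graded $G$-bundle isomorphic to the pull-back of $\Lambda$. On it, $D_y=L_\xi+O(|\xi|^2)$. By a linear homotopy, the equivariant index is the class of $(\Lambda,L_\xi,J)$ on the normal bundle, extended by zero.

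This class does not depend on the metric on $\Lambda$, provided the metric is graded and represents $h$ by a unitary involution. Indeed, for every such metric $L_\xi$ is invertible and commutes with that involution, as in \eqref{Jdelta}. Any two such metrics are homotopic: given an arbitrary graded metric with $h=\langle\cdot,R\,\cdot\rangle$, the metric $\langle\cdot,|R|\,\cdot\rangle$ has the required property, and this defines a retraction from a convex set. By \eqref{hLambda} we may therefore use the metric induced by a Riemannian metric on $V(\IR)$ with volume form $\eta$.

All the data are now associated with the oriented orthonormal frames of $T$ and with a model that depends only on $n$. In this model $\frac12L_\xi$ is a Clifford multiplication, and $\Lambda=\Delta\otimes\Delta$ with the product grading and with $L_\xi$ acting on the first factor. The involution $J$ commutes with all $L_\xi$ and with $SO(n)$, so it is a scalar on each of $\Delta\otimes\Delta^+$ and $\Delta\otimes\Delta^-$. It exchanges the degrees $0$ and $n$, so the two scalars are opposite. The grading of $\Delta\otimes\Delta^-$ is opposite to that of the first factor. Hence the difference of the two eigenspaces is $\pm(\Delta^+-\Delta^-)\otimes(\Delta^++\Delta^-)$.

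The first factor is the spinor Thom class, whose Chern character is, up to a universal sign, the cohomological Thom class divided by $\Ah(T)$. Writing $j$ for the inclusion of $V(\IR)$ and using \eqref{dup}, we get
\[\ch(\sg)=\pm j_*\frac{\ch\Delta(T)}{\Ah(T)}=\pm2^kj_*\,\psi\big(\Ah(T)^{-1}\big)=\pm\,\psi\,j_*\big(\Ah(T)^{-1}\big).\]
The claim follows from \eqref{todd} and the projection formula.
\end{proof}

Since $\psi$ is invertible, Propositions \ref{left} and \ref{right} prove Theorem \ref{open}, and with it part (a) of the main theorem.

\section{Pluricanonical forms}

In this section $n$ is arbitrary. To pass from classes to volumes we pair with holomorphic forms.

Let $\overline U$ be a smooth compactification of $U$ whose boundary $\partial$ has normal crossings. The step $F^n$ of the Hodge filtration vanishes on the cohomology of $\partial$. Hence
\[F^nH^n_c(U)=H^0(\overline U,\omega_{\overline U}),\]
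see \cite{De}. These are exactly the square integrable holomorphic $n$-forms on $U(\IC)$. For any orientation of $U(\IR)$, its closure is a semialgebraic cycle relative to $\partial$. The pairing of $[U(\IR)]$ with such a form is the integral of the form over $U(\IR)$.

\begin{lem}\label{forms}
Let $P$ be a family of point objects over $V$ whose support is also proper over $U$. Suppose that $\Omega$ is square integrable. Then so is $\eta$, and
\[q_*(v(P)\cdot p^*\Omega)=\pm\eta\quad\text{in }H^*_c(V).\]
\end{lem}

\begin{proof}
By \cite{BFM}, $v(P)$ is a rational combination of classes of subvarieties $W\subset Z$. Let $\dim W=n-r$, where $r\in\IZ$. The map $H^n_c(U)\to H_c^{n+2r}(V)$ defined by $W$ factors through a resolution of $W$ and is a morphism of mixed Hodge structures of type $(r,r)$. So it sends $\Omega$ into $F^{n+r}H_c^{n+2r}(V)$. This space is zero for $r>0$ because $n+r>\dim V$, and for $r<0$ because $n+r>n+2r$.

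Thus only the codimension $n$ part of $v(P)$ contributes, and the result is a holomorphic $n$-form on $\overline V$. It is obtained by letting the closure of that cycle act on $H^0(\overline U,\omega_{\overline U})$.

This form can be computed in Hodge cohomology over an affine open set $V_0\subset V$. As $Z$ is proper over $V$, the complex $P$ extends by zero to $\overline U\times V_0$. We need the component of its Mukai vector in $H^n(\overline U\times V_0,q^*\omega_{V_0})$. Todd classes of positive degree do not contribute: those of $\overline U$ contain holomorphic differentials along $\overline U$, and those of $V_0$ vanish in Hodge cohomology. There remains $\ch_n(P)$, which is $\pm(2\pi i)^{-n}/n!$ times the supertrace of the $n$-th power of the Atiyah class. The component of the Atiyah class along $V_0$ is $\kappa$, and the classes $\kappa(\xi)$ anticommute. Multiplying by $\Omega$ and integrating over $\overline U(\IC)$ therefore gives \eqref{eta}.
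\end{proof}

Now let $X$, $Y$, $s$ and $t$ be as in part (b). Let $P$ be the kernel of $\Phi^{-1}$ on $X\times Y$. Serre duality holds at the level of kernels \cite{CW}, so the canonical isomorphism by which $\Phi^{-1}$ commutes with the Serre functors comes from an isomorphism
\[\theta\colon P\otimes q^*\omega_Y\to P\otimes p^*\omega_X.\]
It respects the traces of Serre duality. For the skyscraper sheaf of $y$ this says that
\begin{equation}\label{serre}
\operatorname{Tr}_X\big(\theta(\,\cdot\otimes z)\circ\kappa(\xi_1)\cdots\kappa(\xi_n)\big)=\pm z(\xi_1,\dots,\xi_n),\qquad z\in\omega_Y|_y,
\end{equation}
with a sign depending only on $n$. The sections $s$ and $t$ correspond when
\begin{equation}\label{st}
\theta^m\circ t=s\quad\text{as morphisms }P\to P\otimes p^*\omega_X^m.
\end{equation}
This is the usual isomorphism of the canonical and anticanonical rings \cite{Or2}. Exchanging $\Phi$ and $\Phi^{-1}$ inverts it, up to signs which do not affect (b).

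Let $X^\circ$ and $Y^\circ$ be the open sets where $s$ and $t$ do not vanish. By \eqref{st}, a point $(x,y)$ of the support of $P$ has $x\in X^\circ$ if and only if $y\in Y^\circ$. Consider the \'etale $\mu_{|m|}$-cover
\[\pi\colon U=\{(x,z)\mid x\in X^\circ,\ 0\neq z\in\omega_X|_x,\ z^m=s(x)\}\to X^\circ,\]
and the cover $V\to Y^\circ$ defined in the same way by $t$. They carry tautological volume forms $\Omega_U$ and $\Omega_V$.

The pull-back $P'$ of $P$ to $U\times V$ has support proper over both factors. It has the automorphism $u=\Omega_U^{-1}\circ\theta\circ\Omega_V$, and $u^m=1$ by \eqref{st}. Let $Q$ be the direct summand of $P'$ on which $u=1$. It is defined over $\IR$, and we represent it by a bounded complex of vector bundles.

\begin{lem}\label{cover}
The complex $Q$ is a family of point objects both over $V$ and over $U$. The form \eqref{eta} on $V$ attached to $Q$ and $\Omega_U$ is $\pm\Omega_V$.
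\end{lem}

\begin{proof}
A deck transformation $\zeta$ of $U_\IC$ multiplies $u$ by $\zeta^{-1}$, and one of $V_\IC$ multiplies it by $\zeta$. So $P'$ is the direct sum of the translates of $Q$ under either deck group. For a point $\tilde y=(y,z)$ of $V(\IC)$ this gives
\[\pi_*Q_{\tilde y}\simeq P_y,\qquad\pi^*P_y\simeq\bigoplus_{\tilde y'\mapsto y}Q_{\tilde y'},\]
where the first isomorphism is adjoint to the projection $\pi^*P_y\to Q_{\tilde y}$. By adjunction,
\[\Ext^*(P_{y'},P_y)\simeq\bigoplus_{\tilde y'\mapsto y'}\Ext^*(Q_{\tilde y'},Q_{\tilde y}).\]
If $y'\neq y$, all summands vanish. If $y'=y$, the summand with $\tilde y'=\tilde y$ is embedded by the algebra homomorphism $\pi_*$. This homomorphism respects Kodaira--Spencer classes, and these generate the left-hand side. So it is bijective, and the other summands vanish. This proves (i) and (ii) over $V$. The argument over $U$ is the same.

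Since $u=1$ on $Q$, the push-forward of multiplication by $\Omega_U$ on $Q_{\tilde y}$ is the morphism $\theta(\,\cdot\otimes z)\colon P_y\to P_y\otimes\omega_X$. Traces are compatible with $\pi_*$. So \eqref{serre} shows that $\eta$ has the value $\pm z$ at $(y,z)$.
\end{proof}

\begin{proof}[Proof of part {\rm (b)} of the main theorem]
Replacing $s$, $t$ and $m$ by $s^2$, $t^2$ and $2m$ changes neither side. After this replacement $U(\IR)$ and $V(\IR)$ are double covers of $X^\circ(\IR)$ and $Y^\circ(\IR)$. So we must compare $\int_{U(\IR)}|\Omega_U|$ and $\int_{V(\IR)}|\Omega_V|$.

The form $\Omega_U$ is square integrable, because $|s|^{2/m}$ is integrable. By Lemmas \ref{forms} and \ref{cover}, $\Omega_V$ is square integrable too, and
\[q_*(v(Q)\cdot p^*\Omega_U)=\pm\Omega_V.\]
Now apply Theorem \ref{open} with the two factors exchanged, that is, to $Q$ as a family over $U$ and to the volume form $\Omega_V$. It gives
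\[p_*\big(v(Q)\cdot q^*[V(\IR)]\big)=\pm[U(\IR)],\]
where $V(\IR)$ is oriented by $\Omega_V$ and $U(\IR)$ has some orientation. Pairing with $\Omega_U\in H^n_c(U)$ and using the projection formula, we obtain
\[\int_{V(\IR)}|\Omega_V|=\Big|\int_{U(\IR)}\Omega_U\Big|\le\int_{U(\IR)}|\Omega_U|.\]
We have seen that $t$ satisfies the integrability hypothesis as well. Exchanging $X$ and $Y$ therefore gives the opposite inequality.
\end{proof}

The complex case concerns the pseudonorms of Chi and Yau \cite{CY}.

\begin{cor}\label{complex}
Let $X$ and $Y$ be Fourier--Mukai partners over $\IC$, and let $s\in H^0(X,\omega_X^m)$ correspond to $t\in H^0(Y,\omega_Y^m)$, where $m>0$. Then
\[\int_{X(\IC)}|s|^{2/m}=\int_{Y(\IC)}|t|^{2/m}.\]
\end{cor}

\begin{proof}
The Weil restriction of $X$ is $X\times\overline X$ with the real structure that exchanges the factors, and its real locus is $X(\IC)$. If $P$ is the kernel of the equivalence, then $P\boxtimes\overline P$, with the graded transposition, is a real kernel giving an equivalence of the Weil restrictions. Under it $s\boxtimes\bar s$ corresponds to $\pm t\boxtimes\bar t$. Multiply both by a power of $i$ to make them real, and apply (b).
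\end{proof}

\begin{cor}\label{ricci}
Let $X$ and $Y$ be Fourier--Mukai partners over $\IR$ with trivial canonical bundles. Give $X(\IC)$ and $Y(\IC)$ any $\sigma$-invariant Ricci-flat K\"ahler metrics of volume one. Then $X(\IR)$ and $Y(\IR)$ have the same Riemannian volume.
\end{cor}

\begin{proof}
A real volume form $\Omega$ is parallel, and $X(\IR)$ is Lagrangian. So, up to a constant depending only on $n$, the volume of $X(\IR)$ is
\[\int_{X(\IR)}|\Omega|\cdot\Big(\int_{X(\IC)}|\Omega|^2\Big)^{-1/2}.\]
Now use (b) and Corollary \ref{complex} with $m=1$.
\end{proof}

This applies, for instance, to the Grassmannian and Pfaffian Calabi--Yau threefolds of \cite{BC} when they are defined by real linear sections. They are not birational, so the equality does not come from a change of variables. It also restricts the phenomenon found in \cite{So}. Let $X$ have trivial canonical bundle over a number field $K$, and suppose that $X^\tau$ is a Fourier--Mukai partner of $X$ over $K$ for some $\tau\in\Aut(K)$. Then the real loci of $X$ at any two real places related by $\tau$ have the same normalised volume.

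Part (b) also determines how the measure is distributed over the image of a pluricanonical map.

\begin{cor}
In the situation of the main theorem let $m>0$, and let $s_0,\dots,s_N\in H^0(X,\omega_X^m)$ correspond to $t_0,\dots,t_N$, with $s_0\neq0$. Then the image of $|s_0|^{1/m}$ under $(s_1/s_0,\dots,s_N/s_0)$ and the image of $|t_0|^{1/m}$ under $(t_1/t_0,\dots,t_N/t_0)$ are the same measure on $\IR^N$.
\end{cor}

\begin{proof}
We use the equimeasurability theorem of Plotkin and Rudin, in the real form given in \cite{Ha}. It says that if $r>0$ is not an even integer, a finite measure on $\IR^N$ with finite $r$-th moments is determined by the integrals of the functions $|1+\sum a_jx_j|^r$, $a\in\IR^N$. Take $r=1/m$ and apply (b) to $s_0+\sum a_js_j$.
\end{proof}

\begin{remark}\label{padic}
One expects (b) to hold over every local field of characteristic zero. For varieties with trivial canonical bundle, the $p$-adic statement would give the derived invariance of Betti numbers by the method of \cite{Ba}. Our argument does not reach this case. It depends on a Hermitian metric to identify the conjugate of a bundle with its dual, and we know no substitute for this with Frobenius in place of $\sigma$.
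\end{remark}

\section{Appendix}

Here we prove Proposition \ref{analysis} when $M$ is not compact. The complexes $\kh_y$ and their metrics are smooth up to $\partial M$, and they are exact near $\partial M$, uniformly for $y\in B$. A form of positive degree that is smooth up to $\partial M$ has length $O(\rho)$ in the metric $g$.

\begin{lem}
The operators $D_y$ form a continuous family of self-adjoint Fredholm operators, whose equivariant index is the push-forward of $[\kh]$.
\end{lem}

\begin{proof}
Write $D_y=D^0_y+w$, where $D^0_y=\lambda\dbar+\bar\lambda\dbar^*$. This is an operator of Dirac type on a complete manifold plus a bounded term, so it is essentially self-adjoint. In a local unitary trivialisation over $B$, the operators $D_y$ differ by bounded bundle maps that depend smoothly on $y$.

We have $D_y^2=(D_y^0)^2+w^2+R$, where $R=D^0_yw+wD_y^0$. The operator $R$ is the sum of the bundle map $[\dbar,d^*]$ and its adjoint, so it has norm $O(\rho)$. Near $\partial M$ the operator $w^2$ is bounded below by a positive constant. Hence $D_y^2$ is bounded below by a positive constant outside a compact set, and $D_y$ is Fredholm \cite{An}.

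Thus $D_y$ is a Dirac operator perturbed by an odd potential which is uniformly invertible at infinity and whose anticommutator with the Dirac operator vanishes at infinity. By the index theorem for such operators \cite{Bu}, applied with coefficients in $C(B)$, its index is the pairing of the K-theory class of the potential with the K-homology class of the Dirac operator. All the data are $G$-invariant. By \cite{AS}, this pairing is the push-forward of $[\kh]$.
\end{proof}

\begin{lem}
The inclusion of compactly supported forms induces an isomorphism $\Ext^*(P_{\bar y},P_y)\simeq\ker D_y$.
\end{lem}

\begin{proof}
Since $D_y$ is essentially self-adjoint and Fredholm, its kernel is the cohomology of the complex of $L^2$ sections $a$ with $\delta a\in L^2$; see \cite{BL}.

Near $\partial M$ choose a smooth bundle map $k_0$ with $[d,k_0]=1$. Then $[\delta,k_0]=1+\nu$, where $\nu=[\dbar,k_0]$ is a nilpotent bundle map commuting with $\delta$. So $k_1=k_0(1+\nu)^{-1}$ satisfies $[\delta,k_1]=1$. Let $\chi$ be a cut-off function that equals $1$ near $\partial M$ and is supported where $k_0$ is defined. Then $\chi k_1$ is a bounded bundle map, and $1-[\delta,\chi k_1]$ is a bundle map with compact support in $M$.

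It follows that the compactly supported sections form a subcomplex which is homotopy equivalent to the $L^2$ complex. This subcomplex computes the compactly supported hypercohomology of $\kh_y$ on $M$. The cohomology sheaves of $\kh_y$ have compact support in $M$, so this hypercohomology is $\Ext^*(P_{\bar y},P_y)$.
\end{proof}

The two lemmas prove Proposition \ref{analysis}.

\begin{thebibliography}{99}

\bibitem{Ab} R.~Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem{AAFH} N.~Addington, B.~Antieau, S.~Frei, K.~Honigs, \emph{Rational points and derived equivalence}, Compos.\ Math.\ 157 (2021).

\bibitem{An} N.~Anghel, \emph{An abstract index theorem on non-compact Riemannian manifolds}, Houston J.\ Math.\ 19 (1993).

\bibitem{At} M.~Atiyah, \emph{Power operations in K-theory}, Quart.\ J.\ Math.\ Oxford 17 (1966).

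\bibitem{ASe} M.~Atiyah, G.~Segal, \emph{The index of elliptic operators II}, Ann.\ of Math.\ 87 (1968).

\bibitem{AS} M.~Atiyah, I.~Singer, \emph{The index of elliptic operators I, III, IV}, Ann.\ of Math.\ 87 (1968) and 93 (1971).

\bibitem{Ba} V.~Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, in: New trends in algebraic geometry, Cambridge Univ.\ Press, 1999.

\bibitem{BFM} P.~Baum, W.~Fulton, R.~MacPherson, \emph{Riemann--Roch for singular varieties}, Publ.\ Math.\ IH\'ES 45 (1975).

\bibitem{BC} L.~Borisov, A.~C\u{a}ld\u{a}raru, \emph{The Pfaffian--Grassmannian derived equivalence}, J.\ Algebraic Geom.\ 18 (2009).

\bibitem{BL} J.~Br\"uning, M.~Lesch, \emph{Hilbert complexes}, J.\ Funct.\ Anal.\ 108 (1992).

\bibitem{BHHW} I.~Brunner, K.~Hori, K.~Hosomichi, J.~Walcher, \emph{Orientifolds of Gepner models}, J.\ High Energy Phys.\ (2007), no.~2.

\bibitem{Bu} U.~Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math.\ Ann.\ 303 (1995).

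\bibitem{CW} A.~C\u{a}ld\u{a}raru, S.~Willerton, \emph{The Mukai pairing I: a categorical approach}, New York J.\ Math.\ 16 (2010).

\bibitem{CY} C.-Y.~Chi, S.-T.~Yau, \emph{A geometric approach to problems in birational geometry}, Proc.\ Natl.\ Acad.\ Sci.\ USA 105 (2008).

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ.\ Math.\ IH\'ES 44 (1974).

\bibitem{GWZ} M.~Groechenig, D.~Wyss, P.~Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent.\ Math.\ 221 (2020).

\bibitem{Ha} C.~Hardin, \emph{Isometries on subspaces of $L^p$}, Indiana Univ.\ Math.\ J.\ 30 (1981).

\bibitem{HT} B.~Hassett, Yu.~Tschinkel, \emph{Rational points on K3 surfaces and derived equivalence}, in: Brauer groups and obstruction problems, Progr.\ Math.\ 320, 2017.

\bibitem{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ.\ Press, 2006.

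\bibitem{KSW} M.~Karoubi, M.~Schlichting, C.~Weibel, \emph{The Witt group of real algebraic varieties}, J.\ Topol.\ 9 (2016).

\bibitem{MSS} J.~F.~Morales, C.~Scrucca, M.~Serone, \emph{Anomalous couplings for D-branes and O-planes}, Nuclear Phys.\ B 552 (1999).

\bibitem{Or1} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J.\ Math.\ Sci.\ 84 (1997).

\bibitem{Or2} D.~Orlov, \emph{Derived categories of coherent sheaves and equivalences between them}, Russian Math.\ Surveys 58 (2003).

\bibitem{Or3} D.~Orlov, \emph{Derived categories of coherent sheaves and motives}, Russian Math.\ Surveys 60 (2005).

\bibitem{So} P.~Sosna, \emph{Derived equivalent conjugate K3 surfaces}, Bull.\ Lond.\ Math.\ Soc.\ 42 (2010).

\end{thebibliography}

\end{document}
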